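\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Roots of unity and the denominator conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Krattenthaler and Rivoal
on the denominators of very-well-poised linear forms in zeta values, for all
values of the parameters. No hypergeometric identity is used. We lift the
relevant sums to polynomials in $q$ and observe that, at an $m$-th root of
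unity, their terms cancel in pairs when the remainders of $j$ and $n-j$
modulo $m$ are exchanged. We also recover the refinements of the theorem,
including those concerning Zudilin's approximations to $\zeta(4)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and plan of the article}

To draw an arithmetic conclusion from a sequence of small rational linear
forms in the numbers $\zeta(s)=\sum_{k\ge1}k^{-s}$, one has to control the
denominators of their coefficients. For the hypergeometric forms of Ball and
Rivoal \cite{BR}, a term-by-term estimate gives a power of
$\dd_n=\operatorname{lcm}(1,\dots,n)$. Rivoal's \emph{denominator conjecture}
predicted that one factor $\dd_n$ is superfluous when the series is
very-well-poised. Krattenthaler and Rivoal \cite{KR} proved this, up to a
factor $2$, by transforming the coefficients into multiple sums.

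In this article we prove their theorem working only with the original single
sums. The factor that is saved comes from a sign-reversing involution, which
becomes visible once the integers $i$ are replaced by the polynomials
$1+q+\dots+q^{i-1}$. The only facts we need are the basic properties of
cyclotomic polynomials.

Section~\ref{sec:back} fixes the notation and discusses earlier work. The
theorems are stated in Section~\ref{sec:results}, and the idea is explained in
Section~\ref{sec:idea}. The whole proof of the main theorem is contained in
Sections~\ref{sec:lift} to~\ref{sec:main}. The refinements are proved in
Sections~\ref{sec:phi} and~\ref{sec:zeta4}, and Section~\ref{sec:persp}
mentions a question that is not treated here.

\section{Background}\label{sec:back}

\subsection{The denominator conjecture}

Throughout, $A\ge2$, $B\ge1$ and $C,r,n\ge0$ are integers, $\dd_0=1$, and
$(t)_k=t(t+1)\cdots(t+k-1)$. Let
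\[
R(t)=n!^{A-2Br}\Big(t+\frac n2\Big)
\frac{(t-rn)_{rn}^B\,(t+n+1)_{rn}^B}{(t)_{n+1}^A}.
\]
For $0\le j\le n$ and $1\le l\le A$, let $c_{j,l}$ be the coefficient of
$(t+j)^{-l}$ in the Laurent expansion of $R(t)$ at $t=-j$. As in
\cite[\S2.4]{KR}, put
\begin{align}
\bp_{l,n}(X)&=\sum_{j=0}^n c_{j,l}X^j,\label{eq:pl}\\
\bp_{0,C,n}(X)&=(-1)^{C+1}\sum_{l=1}^A\binom{C+l-1}{l-1}
\sum_{1\le k\le j\le n}\frac{c_{j,l}\,X^{j-k}}{k^{l+C}}.\label{eq:p0}
\end{align}
If $2Br<A$ and $|z|>1$, the partial fraction decomposition of $R$ gives
\[
\sum_{k\ge1}\frac{R^{(C)}(k)}{C!}\,z^{-k}
=\bp_{0,C,n}(z)+(-1)^C\sum_{l=1}^A\binom{C+l-1}{l-1}\bp_{l,n}(z)\Li_{C+l}(1/z),
\]
where $\Li_s(z)=\sum_{k\ge1}z^k/k^s$. Letting $z\to(-1)^A$ produces the linear
forms in zeta values. The term-by-term estimate gives, up to a factor $2$, the
denominators $\dd_n^{A-l}$ for $\bp_{l,n}$ and $\dd_n^{A+C}$ for
$\bp_{0,C,n}$. The conjecture lowers both exponents by one at the point
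$(-1)^A$.

\subsection{Earlier proofs}

The proof in \cite{KR} starts from Andrews' transformation \cite{An} of a
terminating very-well-poised series into a multiple sum, and from a variant of
it. Six specialisations cover the different cases. The resulting summands are
factored into ``bricks'', several of which need a $p$-adic analysis of their
own. Jouhet and Mosaki \cite{JM} proved a counterpart for $q$-zeta values,
again with Andrews' transformation. Vasilyev's integrals, which correspond to
$B=r=1$ and $C=0$ by an identity of Zudilin \cite{Zu1}, have been studied by
other methods by Zlobin \cite{Zl} and by Fischler and Rivoal \cite{FR}. We know
of no earlier proof of the general theorem that avoids multiple sums.

\subsection{Sums at roots of unity}

It is an established technique to prove the divisibility of a binomial sum by
evaluating a $q$-analogue at roots of unity; see Guo and Zudilin \cite{GZ} and
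Ni and Pan \cite{NP}. Cancellation of terms in pairs modulo a cyclotomic
polynomial is also familiar in that subject; see for instance Guo and
Schlosser \cite{GS}. Our treatment of Gaussian binomial coefficients is a form
of the $q$-Lucas theorem (see \cite[\S2]{GZ}). The polynomial $D$ below is the
usual $q$-analogue of $\dd_n$, used for example in \cite{JM}, and
Lemma~\ref{lem:int} is a $q$-version of the classical estimates for bricks
\cite[\S7]{Zu2}. Finally, the reduction of the theorem to the
divisibilities~\eqref{eq:goal} is taken from
\cite[Propositions~6 and~7]{KR}. Our contribution is the lift of
Section~\ref{sec:lift}, which allows the technique to be applied to all the
derivatives at once, and the resulting proof of \eqref{eq:goal}.

\section{The main results}\label{sec:results}

All three statements are due to Krattenthaler and Rivoal; only the proofs are
new. The first is their main theorem \cite[Th\'eor\`eme~1]{KR}. The condition
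$2Br<A$ is not assumed.

\begin{Theorem}\label{thm:main}
Let $A\ge2$, $B\ge1$ and $C,r,n\ge0$.

\emph{i)} For $1\le l\le A$, the number
$\dd_n^{A-l-1}\,\bp_{l,n}\big((-1)^A\big)$ is an integer.

\emph{ii)} The number $2\,\dd_n^{A+C-1}\,\bp_{0,C,n}\big((-1)^A\big)$ is an
integer.
\end{Theorem}

\begin{Remark}
The factor $2$ cannot be omitted in general. For $n=B=r=1$ and $A=3$ one finds
$(c_{1,1},c_{1,2},c_{1,3})=(0,-\frac32,-1)$, so that $\bp_{0,0,1}(-1)=\frac52$.
\end{Remark}

Th\'eor\`eme~2 of \cite{KR}, on Vasilyev's integrals, and the diophantine
applications in \cite[\S4]{KR} are deduced there from this theorem.

For $r=1$ more is true. Let $\Phi_n$ be the product of the primes $p$ for which
the fractional part $\{n/p\}$ is at least $2/3$, and let $\tilde\Phi_n$ be the
product of those among them with $p<n$. Thus $\Phi_n/\tilde\Phi_n$ is the
product of the primes with $n<p\le 3n/2$.

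\begin{Theorem}\label{thm:phi}
Let $r=1$.

\emph{i)} The integers in Theorem~\ref{thm:main} are divisible by
$\tilde\Phi_n^{B-1}$.

\emph{ii)} The integer $\bp_{A-1,n}\big((-1)^A\big)$ is divisible by
$\Phi_n^{B-1}$.
\end{Theorem}

\begin{Theorem}\label{thm:zeta4}
Let $r=1$, $A=4$, $B=2$ and $C\in\{1,3\}$. Then
$2\,\Phi_n^{-1}\dd_n^{C+3}\,\bp_{0,C,n}(1)$ is an integer.
\end{Theorem}

Together, these two theorems contain Th\'eor\`emes 3 to 6 of \cite{KR}. For
$A=4$, $B=2$ and $C=1$ they give, up to the factor $2$, Zudilin's conjecture
\cite{Zu1} on his approximations to $\zeta(4)$.

\section{The principle of the proofs}\label{sec:idea}

For $0\le k\le n$ and $1\le l\le A$, put
\begin{equation}\label{eq:sigma}
\sigma_{k,l}=2\,\dd_n^{A-l}\sum_{j=k}^n(-1)^{Aj}c_{j,l}.
\end{equation}
Theorem~\ref{thm:main} follows at once from the divisibilities
\begin{equation}\label{eq:goal}
\sigma_{0,l}\in2\dd_n\Z,\qquad \sigma_{k,l}\in k\Z\quad(1\le k\le n).
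\end{equation}

A model for these is the statement that $k$ divides
$\sum_{j=k}^n(n-2j)\binom nj^A$. If $k=p$ is prime, exchange the last digits of
$j$ and $n-j$ in base $p$. Modulo $p$, this leaves $\binom nj$ unchanged and
reverses the sign of $(n-j)-j$, so the terms cancel in pairs. The same argument
fails modulo a prime power. After passing to $q$-analogues, however, $k$
becomes a product of \emph{distinct} cyclotomic polynomials, and each factor can
be given its own pairing. For $n=7$ and $k=4$, for example, the factor $1+q$
comes from the pairs $\{4,5\}$, $\{6,7\}$, and the factor $1+q^2$ from the pairs
$\{4,7\}$, $\{5,6\}$.

The numbers $c_{j,l}$ also involve derivatives, that is, an expansion in a
shift $\ep$. We lift $i+\ep$ to $1+q+\dots+q^{i-1}+D(q)x$, where $D(1)=\dd_n$
and $D$ vanishes at all the roots of unity concerned. At an $m$-th root of
unity, the shift then survives only in factors whose index $i$ is a multiple
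of~$m$, and the pairing does not disturb these.

\section{A polynomial lift}\label{sec:lift}

Write $[i]=(1-q^i)/(1-q)$ and $[i]!=[1][2]\cdots[i]$, and let $\varphi_m(q)$ be
the $m$-th cyclotomic polynomial. For $i\ge1$ we have
\begin{equation}\label{eq:cyclo}
[i]=\prod_{m\mid i,\ m\ge2}\varphi_m,\qquad
[i]!=\prod_{m=2}^i\varphi_m^{\lfloor i/m\rfloor}.
\end{equation}
In particular, $\qbin nj=\frac{[n]!}{[j]!\,[n-j]!}$ lies in $\Z[q]$. Put
\[
D=D(q)=\prod_{m=2}^n\varphi_m(q).
\]
Then $[i]$ divides $D$ for $1\le i\le n$. Moreover $D(1)=\dd_n$, because
$\varphi_m(1)$ equals $p$ if $m$ is a power of the prime $p$, and equals $1$ for
all other $m\ge2$.

For $0\le j\le n$, define the following power series in $x$:
\begin{gather*}
P_j(q,x)=\frac1{[n]!^{\,r}}\prod_{i=j+1}^{j+rn}([i]+Dx),\qquad
f_j(q,x)=P_j(q,x)^B\prod_{i=1}^j\bigg(\frac{[i]}{[i]+Dx}\bigg)^{A},\\[4pt]
T_j(q,x)=\big([n-j]-[j]+2Dx\big)\,\qbin nj^A f_j(q,-x)\,f_{n-j}(q,x).
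\end{gather*}
It is clear from the last formula that
\begin{equation}\label{eq:sym}
T_{n-j}(q,x)=-T_j(q,-x).
\end{equation}

To relate $T_j$ to $R$, substitute $t=-j+\ep$ in the definition of $R$:
\begin{multline*}
\ep^AR(-j+\ep)=(-1)^{Aj+Brn}\Big(\frac n2-j+\ep\Big)
\bigg(\frac{n!}{(1-\ep)_j\,(1+\ep)_{n-j}}\bigg)^A\\
\times\bigg(\frac{(j+1-\ep)_{rn}}{n!^r}\cdot
\frac{(n-j+1+\ep)_{rn}}{n!^r}\bigg)^B.
\end{multline*}
For $\ep=\dd_nx$, the right-hand side is $\frac12(-1)^{Aj+Brn}\,T_j(1,x)$.
Hence
\begin{equation}\label{eq:link}
\text{the coefficient of $x^{A-l}$ in $T_j(1,x)$ is }\
2(-1)^{Aj+Brn}\,\dd_n^{A-l}c_{j,l}.
\end{equation}

\section{Arithmetic lemmas}\label{sec:lemmas}

We work in the ring $\Lambda=\Z[q][[x]]$, where divisibility by an element of
$\Z[q]$ is tested on each coefficient of a power of $x$. An element of $\Lambda$
is divisible by $\varphi_m$ if it vanishes when $q$ is a primitive $m$-th root
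of unity. Since the $\varphi_m$ are monic and pairwise coprime, an element
divisible by powers of several distinct $\varphi_m$ is divisible by the product
of these powers.

\begin{Lemma}\label{lem:int}
For $0\le j\le n$, the series $P_j$, $f_j$ and $T_j$ belong to $\Lambda$.
\end{Lemma}

\begin{proof}
Let $2\le m\le n$. Among $rn$ consecutive integers $i$ there are at least
$r\lfloor n/m\rfloor$ multiples of $m$, and for each of them $\varphi_m$ divides
$[i]+Dx$. By \eqref{eq:cyclo}, $P_j\in\Lambda$. For $1\le i\le n$ we have
$D/[i]\in\Z[q]$, so $[i]/([i]+Dx)=(1+xD/[i])^{-1}\in\Lambda$.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lemma}\label{lem:swap}
Let $2\le m\le n$, and let $\xi$ be a primitive $m$-th root of unity. For
$0\le j\le n$, write
\[
j=a+u,\qquad n-j=b+v,\qquad\text{with } m\mid a,\quad m\mid b,\quad 0\le u,v<m,
\]
and put $j^*=a+v$, so that $n-j^*=b+u$. Then $T_{j^*}(\xi,x)=-T_j(\xi,x)$.
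\end{Lemma}

\begin{proof}
The definitions give the following identities in $\Lambda$, where
$M(q)=[n]!/([a]!\,[b]!)$:
\begin{gather*}
([i]+Dx)^{A+B}f_i=[i]^A\,([i+rn]+Dx)^B f_{i-1}\qquad(1\le i\le n),\\
\qbin nj\,\prod_{i=1}^u[a+i]\,\prod_{i=1}^v[b+i]=M(q).
\end{gather*}
Now set $q=\xi$. Then $D=0$, while $[i]$ depends only on $i$ modulo $m$ and is
non-zero if $m\nmid i$. The first identity becomes
$f_i=([i+rn]/[i])^Bf_{i-1}$ for $m\nmid i$. Therefore
\[
f_{a+u}=\gamma_uf_a,\qquad f_{b+v}=\gamma_vf_b,\qquad\text{where }\
\gamma_w=\prod_{i=1}^w\bigg(\frac{[i+rn]}{[i]}\bigg)^B\in\mathbb C.
\]
The second identity becomes $\qbin nj=M(\xi)/([u]!\,[v]!)$. Altogether,
\[
T_j(\xi,x)=\big([v]-[u]\big)\,\frac{\gamma_u\gamma_v}{([u]!\,[v]!)^A}
\cdot M(\xi)^A\,f_a(\xi,-x)\,f_b(\xi,x).
\]
Replacing $j$ by $j^*$ exchanges $u$ and $v$ and leaves $a$ and $b$ fixed, so it
changes the sign of this expression.
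\end{proof}

\begin{Proposition}\label{prop:div}
Let $\Sigma_k=\sum_{j=k}^nT_j$. Then $\Sigma_0\in2D\Lambda$, and
$\Sigma_k\in[k]\Lambda$ for $1\le k\le n$.
\end{Proposition}

\begin{proof}
Let $0\le k\le n$ and $2\le m\le n$, with $m\mid k$. The map $j\mapsto j^*$ of
Lemma~\ref{lem:swap} is an involution that preserves $\lfloor j/m\rfloor$, so it
permutes $\{k,\dots,n\}$. Hence $\Sigma_k(\xi,x)=-\Sigma_k(\xi,x)$, and
$\varphi_m$ divides $\Sigma_k$. For $k\ge1$, this proves that $[k]$ divides
$\Sigma_k$.

By \eqref{eq:sym}, $T_j+T_{n-j}=T_j(q,x)-T_j(q,-x)$ lies in $2\Lambda$. If $n$ is
even, the middle term $T_{n/2}$ has the factor $2Dx$. Thus
$\Sigma_0/2\in\Lambda$. This series vanishes at $q=\xi$ for every
$m=2,\dots,n$, so it is divisible by $D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By \eqref{eq:sigma} and \eqref{eq:link}, the coefficient of $x^{A-l}$ in
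$\Sigma_k(1,x)$ is $(-1)^{Brn}\sigma_{k,l}$. Setting $q=1$ in
Proposition~\ref{prop:div} therefore gives \eqref{eq:goal}.

\smallskip
\emph{Part} i). By \eqref{eq:pl},
\begin{equation}\label{eq:fin1}
\dd_n^{A-l-1}\,\bp_{l,n}\big((-1)^A\big)=\frac{\sigma_{0,l}}{2\dd_n},
\end{equation}
which is an integer.

\smallskip
\emph{Part} ii). By \eqref{eq:p0},
\begin{equation}\label{eq:fin2}
2\,\dd_n^{A+C-1}\,\bp_{0,C,n}\big((-1)^A\big)
=\sum_{l=1}^A\sum_{k=1}^n(-1)^{Ak+C+1}\binom{C+l-1}{l-1}
\Big(\frac{\dd_n}{k}\Big)^{l+C-1}\frac{\sigma_{k,l}}{k},
\end{equation}
and every term on the right is an integer.\qed

\section{Proof of Theorem \ref{thm:phi}}\label{sec:phi}

Let $r=1$, let $p$ be a prime dividing $\Phi_n$, and let $0\le j\le n$. We start
from the observation behind \cite[Lemme~8]{KR}. Since
$\{j/p\}+\{(n-j)/p\}\ge\{n/p\}\ge2/3$, one of the two fractional parts on the
left is at least $1/3$, and its sum with $\{n/p\}$ is at least $1$.
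Consequently,
\begin{equation}\label{eq:carry}
\text{$(j,\,j+n]$ or $(n-j,\,2n-j]$ contains more than
$\lfloor n/p\rfloor$ multiples of $p$.}
\end{equation}

\emph{Part} i). If $p<n$, then \eqref{eq:carry} and the proof of
Lemma~\ref{lem:int} show that $\varphi_p$ divides $P_j$ or $P_{n-j}$. So
$\varphi_p^B$ divides every $T_j$, and hence every $\Sigma_k$. As $D$ and $[k]$
contain $\varphi_p$ at most once, $\Sigma_0/(2D)$ and $\Sigma_k/[k]$ are
divisible by $\prod_{p\mid\tilde\Phi_n}\varphi_p^{B-1}$. Setting $q=1$, we see
that $\tilde\Phi_n^{B-1}$ divides $\sigma_{0,l}/(2\dd_n)$ and $\sigma_{k,l}/k$.
We conclude by \eqref{eq:fin1} and \eqref{eq:fin2}.

\smallskip
\emph{Part} ii). By part i), it remains to treat the primes $n<p\le3n/2$. For
these $n\ge2$, so $p\nmid2\dd_n$. The polynomial
$V(x)=P_j(1,-x)P_{n-j}(1,x)\in\Z[x]$ has constant term
$\binom{n+j}n\binom{2n-j}n$, which is divisible by $p$ by \eqref{eq:carry}.
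Since $T_j(1,x)\in V(x)^B\,\Z[[x]]$, the coefficient of $x$ in $T_j(1,x)$ is
divisible by $p^{B-1}$. By \eqref{eq:link}, this coefficient is
$\pm2\dd_nc_{j,A-1}$. Summing over $j$ with the signs $(-1)^{Aj}$ completes the
proof.\qed

\section{Proof of Theorem \ref{thm:zeta4}}\label{sec:zeta4}

In \cite{KR} this result relies on Bailey's ${}_9F_8$ transformation. Here we use
the zeros of $R$ modulo $p$ instead. By Theorem~\ref{thm:phi}\,i), it suffices to
prove that $\bp_{0,C,n}(1)\equiv0\pmod p$ for each prime $n<p\le3n/2$.
Congruences are taken in the ring $\Z_{(p)}$ of rationals with denominator prime
to $p$, which contains all the $c_{j,l}$ by \eqref{eq:link}.

Since $R$ has degree $-3$, we have $R(t)=\sum_{j,l}c_{j,l}(t+j)^{-l}$ and
$\bp_{1,n}(1)=0$. From \eqref{eq:sym} and \eqref{eq:link} we get
$c_{n-j,l}=(-1)^{l+1}c_{j,l}$, so that $\bp_{2,n}(1)=\bp_{4,n}(1)=0$. Together
with Theorem~\ref{thm:phi}\,ii), this gives
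\begin{equation}\label{eq:plzero}
\bp_{l,n}(1)\equiv0\pmod p\qquad(1\le l\le4).
\end{equation}

Let $1\le k\le p-n-1$. Then $(k+\ep)_{n+1}$ is a unit of $\Z_{(p)}[[\ep]]$, the
product $(k-n+\ep)_n$ contains the factor $\ep$, and $(k+n+1+\ep)_n$ contains
the factor $p+\ep$. Thus $R(k+\ep)\in\ep^2(p+\ep)^2\,\Z_{(p)}[[\ep]]$. As
$C\le3$, the coefficient of $\ep^C$ vanishes modulo $p$, that is,
\begin{equation}\label{eq:zero}
\sum_{j,l}\binom{C+l-1}{l-1}\frac{c_{j,l}}{(k+j)^{l+C}}\equiv0\pmod p.
\end{equation}
Put $H_j^{(s)}=\sum_{i=1}^ji^{-s}$. Then
\[
\sum_{k=1}^{p-n-1}\frac1{(k+j)^s}
=H_{p-1}^{(s)}-H_j^{(s)}-\sum_{i=1}^{n-j}\frac1{(p-i)^s}
\equiv H_{p-1}^{(s)}-H_j^{(s)}-(-1)^sH_{n-j}^{(s)}\pmod p.
\]
Sum \eqref{eq:zero} over $k$. The terms with $H_{p-1}^{(l+C)}$ contribute $0$ by
\eqref{eq:plzero}. Since $C$ is odd, $(-1)^{l+C}c_{j,l}=c_{n-j,l}$, so the two
remaining contributions are equal. We obtain
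\[
0\equiv2\sum_{j,l}\binom{C+l-1}{l-1}c_{j,l}\,H_j^{(l+C)}
=2\,\bp_{0,C,n}(1)\pmod p,
\]
and $p$ is odd.\qed

\section{Perspectives}\label{sec:persp}

Zudilin \cite[\S9]{Zu2} has formulated a denominator conjecture for series whose
Pochhammer symbols have different lengths. According to \cite[\S17.1]{KR}, the
obstacle to applying Andrews' transformation there is the factorisation of the
multiple summand into bricks. That step does not occur in our argument. On the
other hand, the lift would have to accommodate several different least common
multiples at once. We have not carried this out and make no claim about that
conjecture.

\end{document}
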